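\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{cor}[Proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\Widim}{\mathrm{Widim}}
\begin{document}
\title[Mean dimension and a Nyquist formula]{Mean dimension and a Nyquist formula\\for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B02; 37L30; 35B41; 35K57.}
\keywords{Mean dimension, $\epsilon$-entropy, parabolic equation, attractor, zero number}
\begin{abstract}
We determine the dimension per unit length of the attractor of a dissipative scalar equation $u_t=u_{xx}+f(t,x,u,u_x)$ on the line, with $f$ periodic in $x$. The $\epsilon$-entropy per unit length divided by $\log(1/\epsilon)$ converges. Its limit equals both the mean dimension of the attractor and the largest density with which two elements of the attractor cross each other. For $u_t=u_{xx}+f(u)$ this number is $2/P$, where $P$ is the infimum of the periods of the nonconstant periodic equilibria.
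\end{abstract}
\maketitle

\section{Introduction}
Kolmogorov and Tikhomirov \cite{KT} showed in 1959 that the real functions bounded by $1$ with frequencies in $[-\omega,\omega]$ have $\epsilon$-entropy $(\omega/\pi+o(1))\log(1/\epsilon)$ per unit length. The constant $\omega/\pi$ is the Nyquist density. Collet and Eckmann \cite{CE} used the same quantity to measure the attractor of a dissipative equation on an unbounded domain, which is usually infinite dimensional. For the complex Ginzburg--Landau equation they proved that the $\epsilon$-entropy per unit volume lies between two multiples of $\log(1/\epsilon)$. Efendiev and Zelik obtained bounds of this form for large classes of reaction-diffusion systems \cite{EZ,Z}. In these works the lower bound comes from band-limited functions in the unstable manifold of a constant equilibrium, the upper bound comes from smoothing, and the two constants differ. This leaves the problem of whether the ratio of the entropy to $\log(1/\epsilon)$ converges, and of identifying the limit. One may ask the same about the topological version of this dimension, the mean dimension of Gromov \cite{Gr} and Lindenstrauss and Weiss \cite{LW}. Its exact value is known for few nonlinear equations, the main example being Tsukamoto's formula for Brody curves \cite{T}.

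Here we solve both problems for scalar equations on the line,
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,x,u,u_x),\qquad x\in\R,
\end{equation}
under the standard assumptions listed in Section \ref{sec:mdim}. The limit exists and equals the mean dimension, and both equal the largest density of sign changes of a difference of two elements of the attractor. When $f$ depends only on $u$, we compute this density from the phase portrait of $\varphi''+f(\varphi)=0$. The answer can be larger than the one predicted by the constant equilibria. To the best of our knowledge these formulas are new. The proofs depend on Sturm's theory of sign changes \cite{Ma,An}, so they do not cover systems, such as the complex Ginzburg--Landau equation, or higher space dimensions.

The paper is arranged as follows. In Section \ref{sec:mdim} we define the attractor and the three quantities to be compared. In Section \ref{sec:main} we state the main theorems and derive them from four propositions. In Section \ref{sec:interp} we prove the lower bound by a nonlinear interpolation theorem. In Section \ref{sec:cover} we prove the upper bound. In Section \ref{sec:nodal} we estimate the density of sign changes.

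\section{Mean dimension for parabolic equations}\label{sec:mdim}
We assume throughout that $f(t,x,u,p)$ is a $C^\infty$ function on $\R^4$, of period $1$ in $x$, such that:
\begin{enumerate}
\item[(A1)] $f$ and each of its derivatives are bounded on $\R^2\times K$ for every compact $K\subset\R^2$;
\item[(A2)] $f_u$ and $f_p$ are bounded on every set on which $u$ is bounded;
\item[(A3)] there are $M,\gamma>0$ with $\mathrm{sgn}(u)f(t,x,u,0)\le-\gamma$ for $|u|\ge M$.
\end{enumerate}
No recurrence in $t$ is required. For a smooth $f=f(u)$ only (A3) is a restriction. The difference $w=u-v$ of two bounded solutions of \eqref{eq} satisfies
\begin{equation}\label{lin}
w_t=w_{xx}+b(t,x)w_x+c(t,x)w,
\end{equation}
where $b$ and $c$ are the averages of $f_p$ and $f_u$ along the segment from $(v,v_x)$ to $(u,u_x)$. We fix $A$ such that $|b|+|c|\le A$ whenever $|u|,|v|\le M+1$. Let
$$X=\{g\in L^\infty(\R):\|g\|_\infty\le M+1\},\qquad \|g\|_*^2=\int_\R e^{-|x|}g(x)^2\,dx.$$

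\begin{Proposition}\label{prop:basic}
There are maps $S(t,s):X\to X$, $t>s$, such that $u(t,\cdot)=S(t,s)g$ is a smooth solution of \eqref{eq} which tends to $g$ in $\|\cdot\|_*$ as $t\downarrow s$. Moreover:

(1) each derivative of $u$ is bounded on $\{t\ge s+\delta\}$, for each $\delta>0$, uniformly in $s$ and $g$;

(2) if $\|g_n-g\|_*\to0$, then $S(t,s)g_n\to S(t,s)g$ locally uniformly.
\end{Proposition}
\begin{proof}
For smooth data with bounded derivatives, existence and the interior estimates (1) are classical \cite[Chapters IV--V]{LSU}. By (A3) and the maximum principle the solution stays in $X$. Multiplying \eqref{lin} by $e^{-|x|}w$ and integrating by parts gives $\frac{d}{dt}\|w\|_*^2\le C\|w\|_*^2$. So $S(t,s)$ is Lipschitz for $\|\cdot\|_*$, uniformly for bounded $t-s$, and extends to all of $X$. The estimates (1) pass to the limit, and together with the Lipschitz bound they give (2).
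\end{proof}

Let $\K$ be the set of bounded solutions of \eqref{eq} defined on all of $\R^2$. Comparison with solutions of $y'=-\gamma$ and with constants shows that $|u|\le M$ for $u\in\K$. By the interior estimates, $\K$ is compact in $C^\infty_{\mathrm{loc}}(\R^2)$, and there are constants $C_r>0$ with $|\partial_x^ru|\le C_r$ for all $u\in\K$. The \textbf{attractor} of \eqref{eq} is
$$\A=\{u(0,\cdot):u\in\K\}.$$
If $f$ does not depend on $t$, this is the usual global attractor for the topology of locally uniform convergence. Put $\A_T=S(0,-T)X$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{attr}
\text{every neighborhood of $\A$ contains $\A_T$ for all large $T$.}
\end{equation}

The shift $\sigma u=u(\cdot+1)$ is a homeomorphism of $\A$. For $L\in\mathbb N$ and continuous $u,v\in X$ let
$$d_L(u,v)=\sup_{x\in\R}e^{-\mathrm{dist}(x,[0,L])}|u(x)-v(x)|=\max_{0\le j<L}d_1(\sigma^ju,\sigma^jv).$$
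Each $d_L$ induces the topology of locally uniform convergence. Let $\Widim_\epsilon(\A,d_L)$ be the least covering dimension of a compact metrizable space which receives a continuous map from $\A$ with all fibers of $d_L$-diameter less than $\epsilon$. The \textbf{mean dimension} of $\A$ is
$$\mdim(\A)=\lim_{\epsilon\to0}\lim_{L\to\infty}\frac{\Widim_\epsilon(\A,d_L)}{L}.$$
If $f$ does not depend on $x$, then all translations act on $\A$. By a result of Gutman and Jin \cite[Proposition 2.5]{GJ}, a flow and its time-one map have the same mean dimension, so $\mdim(\A)$ is then also the mean dimension of the translation flow.

Let $N(\epsilon,L)$ be the least number of sets needed to cover $\A$, if each set has diameter at most $\epsilon$ in the supremum norm on $[0,L]$. The \textbf{$\epsilon$-entropy per unit length} is
$$H(\epsilon)=\lim_{L\to\infty}\frac{\log N(\epsilon,L)}{L}.$$
The limit exists by subadditivity. If $k\ge\log(2M/\epsilon)$ is a positive integer, then $\A$ is covered by $N(\epsilon,L+2k)$ sets of $d_L$-diameter at most $\epsilon$. Mean dimension never exceeds lower metric mean dimension \cite[Theorem 4.2]{LW}, and hence
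\begin{equation}\label{lw}
\mdim(\A)\le\liminf_{\epsilon\to0}\frac{H(\epsilon)}{\log(1/\epsilon)}.
\end{equation}

Finally, for $\eta>0$ let $Z(\eta,L)$ be the largest $m\ge0$ for which there are $u,v\in\A$ and $0\le x_1<\dots<x_m\le L$ with
\begin{equation}\label{alt}
(-1)^{i-1}\big(u(x_i)-v(x_i)\big)\ge\eta,\qquad 1\le i\le m.
\end{equation}
This number is finite because $|u_x|\le C_1$. It is subadditive in $L$ because $u$ and $v$ may be exchanged. We define the \textbf{crossing density} $\nu$ by
$$\nu(\eta)=\lim_{L\to\infty}\frac{Z(\eta,L)}{L},\qquad\nu=\sup_{\eta>0}\nu(\eta).$$
A related notion, the mean number of zeros with respect to a translation invariant measure, was studied by Slijep\v{c}evi\'c \cite{Sl}.

\section{A dimension theorem}\label{sec:main}
The following two theorems are the main results of the paper.

\begin{Theorem}\label{thm:main}
For every equation \eqref{eq} satisfying (A1)--(A3),
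$$\lim_{\epsilon\to0}\frac{H(\epsilon)}{\log(1/\epsilon)}=\mdim(\A)=\nu<\infty.$$
If $|f_p|\le B$ and $f_u\le\Lambda$ for $|u|\le M$, where $\Lambda\ge0$, then
\begin{equation}\label{nyq}
\nu\le\frac{B+\sqrt{B^2+4\Lambda}}{2\pi}.
\end{equation}
\end{Theorem}

When $f=f(u)$, let $P$ be the infimum of the periods of the nonconstant periodic solutions of $\varphi''+f(\varphi)=0$. If there are none, put $P=\infty$.

\begin{Theorem}\label{thm:formula}
Let $f=f(u)$ be smooth and satisfy (A3). Then
$$\lim_{\epsilon\to0}\frac{H(\epsilon)}{\log(1/\epsilon)}=\mdim(\A)=\frac2P.$$
\end{Theorem}

If $f(a)=0$ and $f'(a)>0$, then $a$ is a center of $\varphi''+f(\varphi)=0$, and the periods of the nearby orbits tend to $2\pi/\sqrt{f'(a)}$. Thus
\begin{equation}\label{center}
f'(a)\le(2\pi/P)^2\quad\text{whenever }f(a)=0.
\end{equation}
Combining this with \eqref{nyq} we obtain:

\begin{cor}
Suppose that $f=f(u)$ and that the maximum $\omega^2>0$ of $f'$ on $[-M,M]$ is attained at a zero of $f$. Then $\mdim(\A)=\omega/\pi$ and $H(\epsilon)=(\omega/\pi+o(1))\log(1/\epsilon)$.
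\end{cor}

In this case the attractor obeys the Kolmogorov--Tikhomirov law for its band of unstable frequencies. In particular \eqref{nyq} is sharp for $B=0$. In general the constant equilibria do not determine the dimension. For $f(u)=u^3-u^5$ none of them has an unstable frequency, but $0$ is surrounded by periodic orbits, so $\mdim(\A)>0$.

The theorems rest on four propositions, which are proved in the next three sections.

\begin{Proposition}\label{prop:lower}
$\Widim_{\eta/2}(\A,d_L)\ge Z(\eta,L)$ for all $\eta>0$ and $L\in\mathbb N$.
\end{Proposition}

\begin{Proposition}\label{prop:upper}
$\limsup_{\epsilon\to0}H(\epsilon)/\log(1/\epsilon)\le\nu$.
\end{Proposition}

\begin{Proposition}\label{prop:nyq}
Inequality \eqref{nyq} holds.
\end{Proposition}

\begin{Proposition}\label{prop:period}
If $f=f(u)$, then $\nu=2/P$.
\end{Proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula} assuming these propositions]
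Proposition \ref{prop:lower} gives $\nu\le\mdim(\A)$. By \eqref{lw} and Proposition \ref{prop:upper},
$$\nu\le\mdim(\A)\le\liminf_{\epsilon\to0}\frac{H(\epsilon)}{\log(1/\epsilon)}\le\limsup_{\epsilon\to0}\frac{H(\epsilon)}{\log(1/\epsilon)}\le\nu.$$
The remaining assertions are Propositions \ref{prop:nyq} and \ref{prop:period}.
\end{proof}

\section{Interpolation between two solutions}\label{sec:interp}
We begin with a quantitative form of the classical argument which follows the sign of a solution backward in time (compare \cite{Ma}).

\begin{Lemma}\label{lem:path}
Let $w$ be a classical solution of \eqref{lin} on $[-T,0]\times\R$ with $|w|\le 2M+2$, and suppose that $|w(0,x_0)|\ge\eta>0$. Put
$$R=R(T,\eta)=(A+1)T+\log\frac{4M+4}{\eta}.$$
Then $(0,x_0)$ is joined to the line $t=-T$ by an arc in $[-T,0]\times[x_0-R,x_0+R]$ on which $w$ does not vanish.
\end{Lemma}
\begin{proof}
We may assume $w(0,x_0)>0$. Let $U$ be the component of $\{w>0\}$ in the rectangle which contains $(0,x_0)$. It is arcwise connected. Suppose that it misses the bottom side. The function
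$$W(t,x)=(2M+2)\,e^{(A+1)(t+T)}\frac{\cosh(x-x_0)}{\cosh R}$$
is a supersolution of \eqref{lin}. We have $W\ge w$ on the lateral sides and $W(0,x_0)<\eta$. Hence $y=e^{-(A+1)t}(w-W)$ has a positive maximum on $\overline U$. It is attained at a point of $U$ which is neither on the bottom nor on a lateral side. At this point $y_t\ge0$, $y_x=0$ and $y_{xx}\le0$. This contradicts $y_t-y_{xx}-by_x\le(c-A-1)y<0$.
\end{proof}

If we extend such an arc by vertical rays at both ends, it divides the plane into a left and a right side. A connected subset of the strip which misses the arc lies on one side. In particular, two disjoint arcs across the strip end in the same order as they start.

We need the following theorem, which includes backward uniqueness.

\begin{Theorem}[Angenent \cite{An}]\label{thm:an}
Let $w\not\equiv0$ be a bounded solution of \eqref{lin} on $(t_0,t_1)\times\R$, with $b,b_t,b_x,c$ bounded. Then the zeros of $w(t,\cdot)$ are isolated for every $t$. Let $J$ be a compact interval. As long as $w$ does not vanish at the endpoints of $J$, the number of zeros of $w(t,\cdot)$ in $J$ does not increase with $t$, and it drops strictly across any time at which there is a multiple zero in $J$.
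\end{Theorem}

For $m\ge1$ let $\V_m$ be the set of $g\in L^\infty(\R)$ for which there are $-\infty=a_0\le a_1\le\dots\le a_m=\infty$ with $(-1)^jg\ge0$ almost everywhere on $(a_j,a_{j+1})$, for $0\le j<m$. The next lemma is Sturm's theorem in the form that we use.

\begin{Lemma}\label{lem:sturm}
Let $g,g'\in X$ with $g-g'\in\V_m$, and let $w(t,\cdot)=S(t,s)g-S(t,s)g'$. For every $t>s$:

(1) there are no points $x_1<\dots<x_m$ with $(-1)^iw(t,x_i)>0$ for all $i$;

(2) if $g\ne g'$, then $w(t,\cdot)$ has at most $m-1$ zeros.
\end{Lemma}
\begin{proof}
(1) Set $g$ and $g'$ equal to zero near the points $a_j$ and then mollify. This gives smooth data which are close to $g,g'$ in $\|\cdot\|_*$ and whose difference is still in $\V_m$. By Proposition \ref{prop:basic}(2) it is enough to treat such data. If the points $x_i$ exist, Lemma \ref{lem:path} joins them to points $y_i$ at time $s$ by arcs on which $(-1)^iw>0$. Consecutive arcs are disjoint, so $y_1<\dots<y_m$. Since $(-1)^i(g-g')(y_i)>0$, induction on $i$ gives $y_i>a_i$. For $i=m$ this is absurd.

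(2) Theorem \ref{thm:an} applies on $(s+\delta,t+1)\times\R$ for small $\delta>0$. Suppose that $w(t,\cdot)$ has $m$ zeros. Take an interval $J$ which contains them and at whose endpoints $w(t,\cdot)\ne0$. At some slightly earlier time there are at least $m$ zeros in $J$, all of them simple. At that time $w$ has alternating signs at $m+1$ points. Omitting the first or the last of these points contradicts (1).
\end{proof}

We now show that all values lying between two alternating solutions can be interpolated simultaneously. The initial data that we use jump between two extreme values. The idea of using such functions comes from the Markov--Krein theory of the linear moment problem \cite{KS}.

\begin{Theorem}\label{thm:interp}
Let $u,v\in\A$ and $x_1<\dots<x_m$ satisfy $(-1)^{i-1}(u-v)(x_i)>0$ for all $i$. Let $Q\subset\R^m$ be the open box of all $y$ such that each $y_i$ lies strictly between $u(x_i)$ and $v(x_i)$. Then for every $T>0$ there is a continuous map $\Psi:Q\to\A_T$ with
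$$\Psi(y)(x_i)=y_i,\qquad y\in Q,\ 1\le i\le m.$$
\end{Theorem}
\begin{proof}
Write $S=S(0,-T)$, and define $e:X\to\R^m$ by $e(g)=(Sg(x_i))_{i=1}^m$. Let $X^\circ=\{g:\|g\|_\infty<M+1\}$. There are $g_u,g_v\in X^\circ$ with $Sg_u=u$ and $Sg_v=v$. Consider the compact simplex
$$\Sigma=\{s=(s_1,\dots,s_m):-\infty\le s_1\le\dots\le s_m\le\infty\}.$$
Let $\Sigma^\circ$ be the set where the $s_j$ are finite and distinct, and let $\partial\Sigma=\Sigma\setminus\Sigma^\circ$. With $s_0=-\infty$ and $s_{m+1}=\infty$, put
$$h_s=(-1)^j(M+1)\quad\text{on }(s_j,s_{j+1}),\qquad 0\le j\le m.$$
The map $E(s)=e(h_s)$ is continuous on $\Sigma$ by Proposition \ref{prop:basic}(2).

First, $E$ is injective on $\Sigma^\circ$. Let $s\ne s'$ in $\Sigma^\circ$, with $s_1\le s_1'$. The nonzero function $h_s-h_{s'}$ vanishes on $(-\infty,s_1)$, and wherever it does not vanish it has the sign of $h_s$. Hence $h_{s'}-h_s\in\V_m$, and $E(s)\ne E(s')$ by Lemma \ref{lem:sturm}(2). By invariance of domain, $E(\Sigma^\circ)$ is open in $\R^m$ and $E$ maps $\Sigma^\circ$ homeomorphically onto it.

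Next, $E(\partial\Sigma)$ misses the set $Y=Q\cup e(X^\circ)$. Let $s\in\partial\Sigma$. One of the $m+1$ intervals $(s_j,s_{j+1})$ is empty, so $\tau h_s\in\V_m$ for some $\tau\in\{1,-1\}$. For $g\in X^\circ$ the function $h_s-g$ has the sign of $h_s$, so $\tau(h_s-g)$ is a nonzero element of $\V_m$. By Lemma \ref{lem:sturm}(2), $E(s)\ne e(g)$. If $E(s)\in Q$, then for all $i$
$$(-1)^i(Sh_s-Sg_u)(x_i)>0\quad\text{and}\quad(-1)^i(Sg_v-Sh_s)(x_i)>0.$$
Lemma \ref{lem:sturm}(1) excludes the first system of inequalities when $\tau=1$, and the second when $\tau=-1$.

The set $Y$ is connected, because $X^\circ$ is convex and $e(g_u)\in\overline Q$. Its subset $Y\cap E(\Sigma^\circ)=Y\cap E(\Sigma)$ is both open and closed in $Y$. This subset is nonempty, since for $s\in\Sigma^\circ$ it contains $e(\theta h_s)$ when $\theta<1$ is close to $1$. Therefore $Q\subset Y\subset E(\Sigma^\circ)$. We put $\Psi(y)=Sh_s$, where $s\in\Sigma^\circ$ is determined by $E(s)=y$.
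\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $m=Z(\eta,L)\ge1$ and $D=\Widim_{\eta/2}(\A,d_L)$. Choose $u,v$ and $x_i$ as in \eqref{alt}. The box $Q$ of Theorem \ref{thm:interp} contains a closed cube $Q'$ of side $\eta/2$, with edges parallel to the axes.

By the definition of $D$, the set $\A$ has a finite cover by compact sets of $d_L$-diameter less than $\eta/2$, no $D+2$ of which have a common point. Sufficiently small open neighborhoods of these sets in $X\cap C(\R)$ have the same two properties. By \eqref{attr} they cover $\A_T$ for some $T$. Their preimages under $\Psi$ form an open cover of $Q'$. Since
$$\|y-y'\|_\infty\le d_L(\Psi(y),\Psi(y')),$$
no member of this cover meets two opposite faces of $Q'$. By Lebesgue's covering theorem some $m+1$ members have a common point. Hence $D\ge m$.
\end{proof}

\section{Covering the attractor}\label{sec:cover}
A family of subsets of a finite set \textbf{shatters} a set $F$ if every subset of $F$ is the intersection of $F$ with a member of the family. We use the Sauer--Shelah lemma \cite{Sa,Sh}: a family of subsets of a $D$-element set which shatters no set of more than $k$ elements, where $0<k\le D$, has at most
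\begin{equation}\label{sauer}
\sum_{0\le i\le k}\binom Di\le(eD/k)^k
\end{equation}
members. Applying this lemma to subgraphs is a standard way to bound covering numbers (see \cite{Ha}). We only control crossings of a definite size, so we first have to deal with values which lie close to a quantization level.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume $\nu<\infty$. Fix $\rho>\nu$, $\delta\in(0,1)$ and an integer $r\ge2$. Below, $C$ denotes constants independent of $\epsilon$ and $L$. Let $\epsilon$ be small, and put
$$q=\lceil\epsilon^{-1/r}\rceil,\qquad K=\lceil2q/\delta\rceil,\qquad\Gamma=[0,L]\cap q^{-1}\mathbb Z.$$
Since $|\partial_x^ru|\le C_r$ on $\A$, Lagrange interpolation at $r$ consecutive points of $\Gamma$ shows that, for $u,v\in\A$,
\begin{equation}\label{grid}
|u-v|\le\epsilon\text{ on }\Gamma\quad\Longrightarrow\quad|u-v|\le C\epsilon\text{ on }[0,L].
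\end{equation}

For $\alpha\in\{0,\dots,K-1\}$, call $x\in\Gamma$ \textbf{$\alpha$-critical} for $u$ if the distance from $u(x)$ to $\epsilon(\mathbb Z+\alpha/K)$ is less than $\epsilon/(2K)$. A point is $\alpha$-critical for at most one $\alpha$. So for each $u\in\A$ we can choose $\alpha=\alpha(u)$ with at most $|\Gamma|/K\le\delta L$ critical points. Put
$$k_u(x)=\lfloor u(x)/\epsilon-\alpha(u)/K\rfloor,\qquad x\in\Gamma.$$
These values lie in the set $I$ of integers of absolute value at most $M/\epsilon+2$. The number $D=|\Gamma\times I|$ satisfies $D\le CL\epsilon^{-1-1/r}$.

Define the \textbf{type} of $u$ to be $\alpha(u)$ together with the set of pairs $(x,k_u(x))$ for which $x$ is $\alpha(u)$-critical. By the inequality in \eqref{sauer} there are at most $K(eD/(\delta L))^{\delta L}$ types. Suppose that $u$ and $v$ have the same type and $k_u(x)>k_v(x)$. Then $x$ is critical for neither of them, and a point of $\epsilon(\mathbb Z+\alpha/K)$ lies between $v(x)$ and $u(x)$. Hence
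\begin{equation}\label{margin}
u(x)-v(x)\ge\epsilon/K.
\end{equation}

Fix a type, and for $u$ of this type consider the set
$$G_u=\{(x,j)\in\Gamma\times I:j\le k_u(x)\}.$$
Suppose that these sets shatter $\{(x_1,j_1),\dots,(x_m,j_m)\}$. The $x_i$ are then distinct, and we list them in increasing order. There are $u$ and $v$ such that $G_u$ contains exactly the pairs with odd index and $G_v$ exactly those with even index. By \eqref{margin} we get $m\le Z(\epsilon/K,L)$. This is at most $\rho L$ when $L$ is large, since $K$ does not depend on $L$. By \eqref{sauer}, each type gives at most $(eD/(\rho L))^{\rho L}$ functions $k_u$.

If $u$ and $v$ have the same type and $k_u=k_v$, then \eqref{grid} applies. Thus for large $L$
$$N(C\epsilon,L)\le K\Big(\frac{eD}{\delta L}\Big)^{\delta L}\Big(\frac{eD}{\rho L}\Big)^{\rho L},$$
and so
$$H(C\epsilon)\le(\rho+\delta)(1+1/r)\log(1/\epsilon)+C.$$
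We divide by $\log(1/\epsilon)$ and let $\epsilon\to0$. Then we let $\rho\to\nu$, $\delta\to0$ and $r\to\infty$.
\end{proof}

\section{Counting nodal domains}\label{sec:nodal}
A solution of \eqref{lin} decays on a narrow nodal domain. The difference of two elements of $\K$ is bounded in the past, so its nodal domains cannot be narrow most of the time. The next two lemmas make this precise. A \textbf{nodal interval} of $w(t,\cdot)$ is a component of $\{x:w(t,x)\ne0\}$.

\begin{Lemma}\label{lem:nodal}
Let $u,v\in\K$ satisfy \eqref{alt} at time $0$. Let $w=u-v$, $T>0$ and $R=R(T,\eta)$. For $1<i<m$ let $\Omega_i$ be the component of $\{w\ne0\}$ in $[-T,0]\times\R$ which contains $(0,x_i)$, and let $\Omega_i(t)$ be its slice at time $t$. Then the $\Omega_i$ are pairwise disjoint subsets of $[-T,0]\times[-R,L+R]$. The functions $\mu_i(t)=\int_{\Omega_i(t)}w^2\,dx$ are positive and $C^1$, and
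\begin{equation}\label{mu}
\mu_i(0)\ge\frac{\eta^3}{8C_1},\qquad\mu_i'(t)=2\sum_I\int_I(-w_x^2+bww_x+cw^2)\,dx,
\end{equation}
where $I$ runs over the nodal intervals contained in $\Omega_i(t)$.
\end{Lemma}
\begin{proof}
Let $\gamma_i$ be the arc from $(0,x_i)$ given by Lemma \ref{lem:path}. If $j-i$ is odd, then $\Omega_i$ misses $\gamma_j$. It lies to the left of $\gamma_j$ when $i<j$, and to the right when $i>j$. This shows that the $\Omega_i$ are distinct, hence disjoint, and that they lie in the stated rectangle.

Since $w$ vanishes on the relative boundary of $\Omega_i$, the function $w^21_{\Omega_i}$ is $C^1$ on the strip. So $\mu_i'=2\int_{\Omega_i(t)}ww_t\,dx$, and integration by parts on each nodal interval gives the formula in \eqref{mu}. The bound on $\mu_i(0)$ follows from $|w_x|\le2C_1$. The formula implies $\mu_i'\le C\mu_i$, so $\mu_i$ cannot vanish at an earlier time.
\end{proof}

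For a bounded nodal interval $I$ of $w(t,\cdot)$ put
$$\beta(I)=\frac{\int_I(-w_x^2+bww_x+cw^2)\,dx}{\int_Iw^2\,dx}.$$
By \eqref{mu}, $\mu_i'/(2\mu_i)$ is a weighted average of the numbers $\beta(I)$ with $I\subset\Omega_i(t)$.

\begin{Lemma}\label{lem:interval}
Suppose that $|b|\le B$ and $c\le\Lambda$ on $I$, where $\Lambda>0$. Let $\omega$ be the positive root of $\omega^2=B\omega+\Lambda$. Then
$$\beta(I)\le(\omega^2+\Lambda)\Big(\frac{\omega|I|}{\pi}-1\Big).$$
\end{Lemma}
\begin{proof}
Let $q=\|w_x\|_{L^2(I)}/\|w\|_{L^2(I)}$. Wirtinger's inequality gives $q\ge\pi/|I|$. The function $q\mapsto q(q+\Lambda/\omega)$ is increasing for $q>0$, and equals $\omega^2+\Lambda$ at $q=\omega$. Hence
$$\beta(I)\le-q^2+Bq+\Lambda=q\Big(q+\frac\Lambda\omega\Big)\Big(\frac\omega q-1\Big)\le(\omega^2+\Lambda)\Big(\frac\omega q-1\Big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nyq}]
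By continuity we may assume $\Lambda>0$. Let $\omega$ be as in Lemma \ref{lem:interval}. Fix $\eta$ with $\nu(\eta)>0$, fix $T$, and apply Lemma \ref{lem:nodal} with $m=Z(\eta,L)$. We have
$$(\log\mu_i)'\le2(\omega^2+\Lambda)\Big(\frac{\omega|\Omega_i(t)|}{\pi}-1\Big).$$
We integrate over $[-T,0]$ and sum over $i$, using $\log\mu_i(-T)\le\mu_i(-T)$ and $|w|\le2M$. This gives
$$(m-2)\log\frac{\eta^3}{8C_1}-4M^2(L+2R)\le2(\omega^2+\Lambda)T\Big(\frac{\omega(L+2R)}{\pi}-(m-2)\Big).$$
Divide by $LT$, and let first $L\to\infty$ and then $T\to\infty$. We obtain $\nu(\eta)\le\omega/\pi$, which is \eqref{nyq}.
\end{proof}

From now on $f=f(u)$, so that $b=0$. Let $F$ be a primitive of $f$. A nonconstant solution of $\varphi''+f(\varphi)=0$ is symmetric about each of its critical points. If it has two of them, then it is periodic, and its critical points are half a least period apart.

Let $\varphi$ be such a solution, with least period $p$. The difference $\varphi-\varphi(\cdot+p/2)$ takes the values $\pm(\max\varphi-\min\varphi)$ alternately at the critical points of $\varphi$. Therefore
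\begin{equation}\label{easy}
\nu\ge2/P.
\end{equation}
In particular $P>0$. Write $\kappa=2/P$.

\begin{Lemma}\label{lem:equil}
If $\varphi\ne\psi$ are bounded equilibria, then $\varphi-\psi$ has at most $\kappa L+2$ zeros in any interval of length $L$.
\end{Lemma}
\begin{proof}
We may assume that the constant $\frac12\varphi'^2+F(\varphi)$ is at least $\frac12\psi'^2+F(\psi)$. At a zero of $\varphi-\psi$ we then have $|\varphi'|\ge|\psi'|$, and $\varphi'\ne\psi'$ by uniqueness. So the zero is simple and $\varphi'-\psi'$ has the sign of $\varphi'$ there. Consequently $\varphi'$ changes sign between any two consecutive zeros. The critical points of a nonconstant equilibrium are at least $P/2$ apart, and the bound follows.
\end{proof}

We pass from equilibria to arbitrary elements of $\K$ by averaging. The fact that such averages concentrate on equilibria is familiar from the theory of extended gradient systems \cite{GS}. It is not sufficient by itself, because sign changes of very small amplitude disappear in the limit. We control those with Lemma \ref{lem:interval}.

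\begin{proof}[Proof of Proposition \ref{prop:period}]
Fix $\rho>\kappa$ and $\eta>0$ with $\nu(\eta)>0$. By \eqref{easy} it is enough to prove $\nu(\eta)\le\rho$. Put $\omega=\pi\rho$.

\medskip
\emph{Step 1: a limit measure.}
Let $R_n=R(n,\eta/2)$, and choose integers $L_n$ with $L_n/R_n\to\infty$. Choose $u_n,v_n\in\K$ which satisfy \eqref{alt} at time $0$, with $L=L_n$ and $m=m_n=Z(\eta,L_n)$. Let $\tau_{t,x}$ denote translation by $(t,x)$ on $\K\times\K$. Let $\lambda_n$ be the average of the Dirac measures at $\tau_{t,x}(u_n,v_n)$, where $(t,x)$ runs over
$$\Pi_n=[-n,0]\times[-R_n,L_n+R_n].$$
After passing to a subsequence, $\lambda_n$ converges weakly to a translation invariant probability measure $\lambda$. Every $u\in\K$ satisfies
$$u_t^2=(u_xu_t)_x-\big(\tfrac12u_x^2-F(u)\big)_t,$$
so $\iint_{\Pi_n}u_t^2\le C(L_n+n)=o(|\Pi_n|)$ uniformly in $u$. Hence $u_t(0,0)=v_t(0,0)=0$ for $\lambda$-almost every $(u,v)$. By invariance, $\lambda$-almost every pair consists of equilibria.

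For a pair of equilibria with $v$ nonconstant, at most countably many $s$ satisfy $u=v(\cdot+s)$. By Fubini's theorem there is $s$ with $|s|\le\eta/(2C_1)$ for which the set of such pairs with $u=v(\cdot+s)$ is $\lambda$-null. Replace each $v_n$ by its spatial translate by $s$, and change $\lambda_n$ and $\lambda$ accordingly. Now \eqref{alt} holds with $\eta/2$ in place of $\eta$. Moreover, $\lambda$-almost every pair in the diagonal $\Delta\subset\K\times\K$ is a constant equilibrium $a$ taken twice. For such a pair \eqref{center} gives
\begin{equation}\label{diag}
c\equiv f'(a)<\omega^2.
\end{equation}

\medskip
\emph{Step 2: a test function.}
Choose $0<\ell_0<\ell_1$ with
$$A-\pi^2/\ell_0^2\le-2\omega^2,\qquad 2\omega^2(\rho\ell_1-1)\ge A,$$
and put $C_*=(1+A/(2\omega^2))/\ell_0$. Let $\delta>0$ and $0<\theta\le\eta^3/(64C_1)$. In the following definitions, $w$ and $c$ are those of the pair $(u,v)$ at time $0$, and $J$ is a compact interval containing $0$.

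Let $U_\theta$ be the set of pairs for which some $J$ of length $\ell_0$ satisfies $\int_Jw^2\le\theta$. Let $V_\theta$ be the set of pairs for which some $J$ satisfies
$$\ell_0\le|J|\le\ell_1,\qquad\int_Jw^2\le\theta,\qquad\max_Jc\ge\omega^2.$$
Both sets are closed and decrease as $\theta\downarrow0$. Two equilibria which agree on an interval are equal. Together with \eqref{diag}, this gives
\begin{equation}\label{UV}
\lim_{\theta\to0}\lambda(U_\theta)=\lambda(\Delta),\qquad\lim_{\theta\to0}\lambda(V_\theta)=0.
\end{equation}

Let $G(u,v)$ be the supremum of $1/|J|$ over those $J$ for which $w$ vanishes at both endpoints and $\max_J|w|\ge\sqrt{\theta\delta}$. Put $G=0$ if there is no such $J$. The function $G$ is bounded, because $|w_x|\le2C_1$. It is upper semicontinuous and vanishes on $\Delta$. If $x$ lies in a nodal interval $I$ of $w$, then $G(\tau_{0,x}(u,v))\le1/|I|$. So for distinct equilibria Lemma \ref{lem:equil} gives
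$$\int_0^LG(\tau_{0,x}(u,v))\,dx\le\kappa L+3.$$
Integrating against the invariant measure $\lambda$ and letting $L\to\infty$, we get
\begin{equation}\label{G}
\int G\,d\lambda\le\kappa\,(1-\lambda(\Delta)).
\end{equation}
We use the bounded, nonnegative, upper semicontinuous function
$$\Phi=\rho\,1_{U_\theta}+C_*1_{V_\theta}+G+\delta.$$

\medskip
\emph{Step 3: the contribution of one nodal domain.}
Apply Lemma \ref{lem:nodal} to $(u_n,v_n)$, with $T=n$ and with $\eta/2$ in place of $\eta$. Put $a_i=\log\min(\mu_i,\theta)$. This is a Lipschitz function, and $a_i(0)=\log\theta\ge a_i(-n)$ by \eqref{mu}. We claim that for almost every $t$
\begin{equation}\label{charge}
1+\frac{a_i'(t)}{4\omega^2}\le\int_{\Omega_i(t)}\Phi(\tau_{t,x}(u_n,v_n))\,dx.
\end{equation}

For almost every $t$ with $\mu_i(t)\ge\theta$, the left side equals $1$. If $|\Omega_i(t)|\ge1/\delta$, then the constant term of $\Phi$ contributes at least $1$. Otherwise $|w|\ge\sqrt{\theta\delta}$ at a point of some nodal interval $I\subset\Omega_i(t)$. Then $G\ge1/|I|$ along $I$, so $G$ contributes at least $1$.

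Now suppose $\mu_i(t)<\theta$. There is a nodal interval $I\subset\Omega_i(t)$ with $a_i'(t)=\mu_i'(t)/\mu_i(t)\le2\beta(I)$. So the left side of \eqref{charge} is at most
$$\xi=1+\frac{\beta(I)}{2\omega^2}.$$
We also have $\int_Iw^2<\theta$ and $\beta(I)\le A-\pi^2/|I|^2$. There are three cases.
\begin{itemize}
\item If $|I|\le\ell_0$, then $\xi\le0$.
\item Suppose that $|I|>\ell_0$, and that either $|I|\ge\ell_1$ or $c\le\omega^2$ on $I$. Then $\xi\le\rho|I|$, by the choice of $\ell_1$ or by Lemma \ref{lem:interval} with $B=0$ and $\Lambda=\omega^2$. Also $\tau_{t,x}(u_n,v_n)\in U_\theta$ for all $x\in I$.
\item In the remaining case $\xi\le C_*|I|$, and $\tau_{t,x}(u_n,v_n)\in V_\theta$ for all $x\in I$.
\end{itemize}
In each case \eqref{charge} follows.

\medskip
\emph{Step 4: conclusion.}
Integrate \eqref{charge} over $[-n,0]$ and sum over $1<i<m_n$. The domains $\Omega_i$ are disjoint subsets of $\Pi_n$, so
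$$n(m_n-2)\le n(L_n+2R_n)\int\Phi\,d\lambda_n.$$
Since $\Phi$ is upper semicontinuous, letting $n\to\infty$ and using \eqref{G} gives
$$\nu(\eta)\le\int\Phi\,d\lambda\le\rho\lambda(U_\theta)+C_*\lambda(V_\theta)+\kappa(1-\lambda(\Delta))+\delta.$$
The measure $\lambda$ does not depend on $\theta$ or $\delta$. Letting both tend to $0$ and using \eqref{UV}, we obtain
$$\nu(\eta)\le\rho\lambda(\Delta)+\kappa(1-\lambda(\Delta))\le\rho.\qedhere$$
\end{proof}

\end{document}
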